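# A short proof of well-posedness for reflected backward doubly SDEs and SPDEs in a convex set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matoussi, Sabbagh and Zhang proved existence, uniqueness and a probabilistic representation for systems of semilinear SPDEs reflected in a smooth convex domain. They also proved the corresponding theorem for backward doubly stochastic differential equations (BDSDEs). We give short proofs of both results, based on two observations. First, a penalized solution is an average of points of the domain plus a small error. Second, the SPDE follows from the reflected BDSDE by one application of the product rule, with no approximation. No regularity of the boundary is needed.

## 1. Statements

Let $D\subset\mathbb R^k$ be a closed convex set containing a ball $\{|a|\le\gamma\}$, $\gamma>0$. Let $\pi$ be the projection onto $D$, and put $\rho(y)=|y-\pi(y)|$. Fix $T>0$ and $q\in(2,4]$.

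Let $B$ and $W$ be independent Brownian motions in $\mathbb R^d$ and $\mathbb R^l$. Write $\mathcal F^B_{s,t}$ and $\mathcal F^W_{s,t}$ for the σ-fields of their increments on $[s,t]$. Let $\mathcal I$ be a σ-field independent of $(B,W)$; it will carry the starting point of a diffusion. All σ-fields are completed. Put
$$\mathcal F_t=\mathcal I\vee\mathcal F^B_{0,t}\vee\mathcal F^W_{t,T},\qquad \mathcal G_t=\mathcal I\vee\mathcal F^B_{0,t}\vee\mathcal F^W_{0,T}.$$
Then $(\mathcal G_t)$ is a filtration in which $B$ is a Brownian motion. *Adapted* means $\mathcal F_t$-measurable at time $t$. The space $\mathcal S^2$ consists of the continuous adapted processes with $E\sup_t|Y_t|^2<\infty$. The space $\mathcal H^2$ consists of the measurable adapted processes with $E\int_0^T|Z_t|^2dt<\infty$.

### The reflected BDSDE

Let $f_t(y,z)\in\mathbb R^k$ and $h_t(y,z)\in\mathbb R^{k\times l}$ be measurable and adapted. As in [MSZ], assume that they are bounded and that, for some $c>0$ and $0<\alpha<1$, their increments in $(y,z)$ satisfy
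$$|\Delta f|^2\le c(|\Delta y|^2+|\Delta z|^2),\qquad |\Delta h|^2\le c|\Delta y|^2+\alpha|\Delta z|^2. \tag{1}$$

A *solution* consists of $(Y,Z)\in\mathcal S^2\times\mathcal H^2$ and a continuous finite variation process $K$ with $K_0=0$, such that
$$Y_t=\xi+\int_t^Tf_s(Y_s,Z_s)\,ds+\int_t^Th_s(Y_s,Z_s)\,d\overleftarrow W_s-\int_t^TZ_s\,dB_s+K_T-K_t, \tag{2}$$
$$Y_t\in D,\qquad (Y_t-a)\cdot dK_t\le0\quad\text{for all }a\in D. \tag{3}$$

The Skorokhod condition (3) is an inequality between measures on $[0,T]$. Writing $|K|$ for the variation process, it says that $dK/d|K|$ is an inward normal at $Y_t$, $d|K|$-almost everywhere. In particular $dK$ is carried by $\{Y\in\partial D\}$.

Condition (3) is equivalent to the condition in [MSZ] that $\int_0^T(Y-z)\cdot dK\le0$ for all continuous adapted $D$-valued $z$. To recover (3) from the latter, take $z=Y+\chi(a-Y)$ with $\chi\in C([0,T];[0,1])$.

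**Theorem 1.** *For every $\mathcal F_T$-measurable $D$-valued $\xi\in L^q$, problem (2)–(3) has a unique solution. Moreover*
$$\Gamma(Y,Z,K):=\sup_t|Y_t|^2+\int_0^T|Z_t|^2dt+|K|_T\in L^{q/2}.$$

### The reflected SPDE

Let $b\in C^2(\mathbb R^d;\mathbb R^d)$ and $\sigma\in C^3(\mathbb R^d;\mathbb R^{d\times d})$ have bounded derivatives of orders $1,2$ and $1,2,3$ respectively. They may grow linearly, and $\sigma$ may be degenerate. Let $X_{t,s}(x)$ be the flow of $dX=b(X)ds+\sigma(X)dB$. Let $\mathcal L$ be its generator and $J_{t,s}=\det\nabla X_{t,s}$.

Let $w(x)=(1+|x|)^{-p}$ with $p>d$, and write $L^r_w=L^r(w\,dx)$. Let $\Phi\in L^q_w$ be $D$-valued. Let $f_t(x,y,z)$ and $h_t(x,y,z)$ be bounded Borel functions satisfying (1).

Write $\langle g,\psi\rangle=\int g\psi\,dx$. A *weak solution* of the reflected SPDE is a pair $(u,\nu)$ with the following properties.

* The process $u$ is $L^2_w$-valued and $(\mathcal F^W_{t,T})$-progressive, with $u\in D$ a.e. and $u_T=\Phi$. With $\nabla u\,\sigma$ taken in the sense of distributions,
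$$E\Big[\sup_t\|u_t\|_{L^2_w}^2+\int_0^T\|\nabla u_t\,\sigma\|^2_{L^2_w}dt\Big]<\infty.$$
* The $\mathbb R^k$-valued random Radon measure $\nu$ on $[0,T]\times\mathbb R^d$ is carried by $\{u\in\partial D\}$, and $E\int w\,d|\nu|<\infty$. Its restriction to $[t,T]\times\mathbb R^d$ is $\mathcal F^W_{t,T}$-measurable.
* Put $F_s=f_s(\cdot,u_s,\nabla u_s\sigma)$ and $H_s=h_s(\cdot,u_s,\nabla u_s\sigma)$. For each $t$ and each $\psi\in C_c^\infty([0,T]\times\mathbb R^d)$, almost surely,
$$\begin{aligned}\langle u_t,\psi_t\rangle={}&\langle\Phi,\psi_T\rangle+\int_t^T\big(\langle u_s,\mathcal L^*\psi_s-\partial_s\psi_s\rangle+\langle F_s,\psi_s\rangle\big)ds\\&+\int_t^T\langle H_s,\psi_s\rangle\,d\overleftarrow W_s+\int_{[t,T]\times\mathbb R^d}\psi\,d\nu.\end{aligned}\tag{4}$$

By density it is equivalent to use tensor products as test functions, as [MSZ] does.

Let $(Y^{t,x},Z^{t,x},K^{t,x})$ solve (2)–(3) on $[t,T]$ with data $\Phi(X_{t,T}(x))$, $f_s(X_{t,s}(x),\cdot,\cdot)$ and $h_s(X_{t,s}(x),\cdot,\cdot)$. We show in Section 5 that this is well defined for a.e. $x$.

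**Theorem 2.** *(a) There is a weak solution $(u,\nu)$, with $u$ continuous in $L^2_w$, such that the following holds for every $t$. Almost surely, for a.e. $x$,*
$$Y^{t,x}_s=u_s(X_{t,s}(x))\ \text{ for all }s\in[t,T],\qquad Z^{t,x}_s=(\nabla u_s\sigma)(X_{t,s}(x))\ \text{ for a.e. }s. \tag{5}$$
*Almost surely, for every $|\nu|$-integrable Borel function $g$,*
$$\int_{[t,T]\times\mathbb R^d}g\,d\nu=\int_{\mathbb R^d}\int_t^Tg(s,X_{t,s}(x))\,J_{t,s}(x)\,dK^{t,x}_s\,dx. \tag{6}$$

*(b) Let $(\bar u,\bar\nu)$ be a weak solution for which the identity of measures (6) holds at $t=0$ with some measurable family $\bar K^x$ of continuous finite variation processes. Then $\bar u_s(X_{0,s}(x))$ has a continuous modification $\bar Y$ with respect to $P\otimes w\,dx$. If $(\bar Y,\bar K)$ satisfies the Skorokhod condition (3), then $\bar u=u$ and $\bar\nu=\nu$.*

The form of (6) stated in [MSZ] is the case $g(s,\cdot)=\psi_s\cdot\big((\varphi_s/J_{t,s})\circ X_{t,s}^{-1}\big)$.

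### Two necessary corrections to the wording of [MSZ]

The uniqueness statement in [MSZ] omits the Skorokhod condition. Its proof uses that condition when it asserts that the competing solution solves the reflected BDSDE. The condition cannot be dropped. Take $D=[-1,1]$, $T=1$, $\Phi=1$, $f=-1$, $h=0$, $b=0$ and $\sigma=I$. Then $(u,\nu)=(t,0)$ and $(1,dt\,dx)$ are both weak solutions, and both measures have the form (6).

Also, [MSZ] asks that $K_t$ be $\mathcal F_t$-measurable. This fails for $D=[-1,1]$, $\xi=f=0$, $h=1$: conditioning (2) on $W$ would give $Y_0=W_T+EK_T$, which is unbounded. The correct property is that $K_t-K_s$ is $\mathcal I\vee\mathcal F^B_{0,t}\vee\mathcal F^W_{s,T}$-measurable. This follows from (2), as does $E\sup_t|K_t|^2<\infty$.

## 2. Previous work and what is new

Pardoux and Peng [PP] solved BDSDEs without reflection, and Bally and Matoussi [BM] linked them to weak solutions of SPDEs. Gégout-Petit and Pardoux [GP] treated (2)–(3) with $h=0$. Formula (6) comes from the scalar obstacle problem [BCFE]; see [MS] for scalar SPDEs.

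Theorems 1 and 2 are the two main theorems of [MSZ]. They are stated there for $q=4$, $p>d+1$ and a $C^2$ boundary, with a remark on approximating general convex domains. Sabbagh and Zhang [SZ] apply the same method to uniformly elliptic quasilinear systems. Yang and Zhang [YZ] treat quasilinear systems by analytic penalization. The simplest earlier proof of Theorems 1 and 2 that I know is that of [MSZ].

The contribution here is the proof; the weaker hypotheses are a by-product.

| Step | In [MSZ] | Here |
|---|---|---|
| Penalized solutions approach $D$ | Itô's formula for $\rho^2$ and $\rho^4$, with Hessian estimates | The averaging identity (11) |
| Construction of $(u,\nu)$ | The theorem of [BM], penalized SPDEs, tightness of measures, a second stage for nonlinear $h$ | An explicit definition and the product rule |
| Comparison of norms | The norm equivalence theorem | The change of variables (14) |
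| From the SPDE back to the BDSDE | Semimartingale decomposition of random test functions and Wong–Zakai approximation | One mollification |

No result on reflected equations or on SPDEs is used.

Some ingredients have precedents. The exponential kernel in (11) appears in [EKPPQ, §6], where it is combined with the scalar comparison theorem. For forward equations, the distance of a penalized solution to the domain is known to be controlled by a modulus of continuity; see [Sl]. Test functions transported by the flow go back to Kunita and to [BM].

## 3. Standard tools

We use Doob's inequality, the Burkholder–Davis–Gundy (BDG) inequality, Kolmogorov's continuity criterion, and the following facts.

**(T1) BDSDEs without reflection** [PP, Theorem 1.1]. Suppose that (1) holds, $\xi\in L^2$, and $f(0,0),h(0,0)\in\mathcal H^2$. Then (2) with $K=0$ has a unique solution in $\mathcal S^2\times\mathcal H^2$. The independent σ-field $\mathcal I$ does not affect the proof.

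**(T2) Itô's formula** [PP, Lemma 1.3]. Let $Y$ be continuous and adapted, with $dY=dV+Z\,dB+H\,d\overleftarrow W$. Here $V$ is continuous of finite variation, and $Z,H$ are adapted and a.s. square integrable in time. For $\phi\in C^2$,
$$d\phi(Y)=\nabla\phi(Y)\cdot dY+\tfrac12\operatorname{tr}\big[\nabla^2\phi(Y)(ZZ^*-HH^*)\big]dt.$$
In [PP], $V$ is absolutely continuous and second moments are assumed, but the proof by Taylor expansion along partitions needs neither. The two stochastic integrals have zero covariation, because $B$ and $W$ do. So $Y$ has quadratic variation $\int(ZZ^*+HH^*)dt$. Passing from left to right endpoints in the backward integral contributes $-\operatorname{tr}[\nabla^2\phi\,HH^*]dt$.

**(T3) The Garsia–Neveu inequality** [DM, Chapter VI]. Let $Q$ be continuous, increasing and $(\mathcal G_t)$-adapted, with $Q_0=0$. If $E[Q_T-Q_t\mid\mathcal G_t]\le E[R\mid\mathcal G_t]$ for all $t$, then $\|Q_T\|_r\le r\|R\|_r$ for $r\ge1$.

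**(T4) Stochastic flows** [Ku, Chapter 4]. An SDE whose coefficients have bounded first and second derivatives generates a flow of $C^1$ diffeomorphisms. The flow, its inverse and their gradients are jointly continuous in time and space.

**(T5) The stochastic Fubini theorem** [Pr, Chapter IV]. Let $m$ be a finite measure and $G_s(x)$ a jointly measurable family of Itô integrands. If $\int_0^T\!\int|G_s(x)|^2m(dx)\,ds<\infty$ a.s., then integration against $m$ commutes with the Brownian integral.

**(T6) Friedrichs' lemma** [DL, Lemma II.1]. Let $a$ be a $C^1$ vector field, and suppose that $g$ and $a\cdot\nabla g$ lie in $L^2_{\rm loc}$. Then the mollifications $g^\varepsilon$ satisfy $a\cdot\nabla g^\varepsilon\to a\cdot\nabla g$ in $L^2_{\rm loc}$.

## 4. Proof of Theorem 1

One energy estimate gives the convergence of the penalization and both uniqueness statements. Until Section 6 we need it only with $\Lambda=1$.

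**Lemma 3.** *Let $\Lambda>0$ be adapted, with $\Lambda_0=1$ and $d\Lambda=\Lambda(\beta\,dt+\theta\cdot dB)$ for bounded adapted $\beta,\theta$. Let $(y,z,\Delta K)$ be the difference of two triples satisfying (2) with the same data. In place of the $\mathcal S^2\times\mathcal H^2$ bounds, assume only that the left side of (7) is finite. Then*
$$E\int_0^T\Lambda(|y|^2+|z|^2)\,dt\le C\,E\int_0^T\Lambda\,(y\cdot d\Delta K)^+, \tag{7}$$
*where $C$ depends only on $c,\alpha,T$ and the bounds on $\beta,\theta$.*

*Proof.* Apply (T2) to $e^{\lambda t}\Lambda_t\phi_\varepsilon(y_t)$, where $\lambda>0$ and $\phi_\varepsilon(y)=|y|^2/(1+\varepsilon|y|^2)$. This process is nonnegative and vanishes at $T$. Both $\phi_\varepsilon$ and $\nabla\phi_\varepsilon=2y/(1+\varepsilon|y|^2)^2$ are bounded, and $E\sup\Lambda<\infty$. By BDG and Cauchy–Schwarz, the stochastic integrals therefore have mean zero. Also
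$$\nabla\phi_\varepsilon(y)\cdot d\Delta K\le2(y\cdot d\Delta K)^+.$$

Take expectations and let $\varepsilon\to0$. Dominated convergence applies because $\phi_\varepsilon\le|y|^2$, $|\nabla\phi_\varepsilon|\le2|y|$ and $|\nabla^2\phi_\varepsilon|\le C$. We obtain
$$E\int_0^Te^{\lambda t}\Lambda\Big[(\lambda+\beta)|y|^2+2y\cdot(z\theta-\Delta f)+|z|^2-|\Delta h|^2\Big]dt\le2e^{\lambda T}E\int_0^T\Lambda(y\cdot d\Delta K)^+.$$
By (1) and Young's inequality, the bracket is at least $\frac{1-\alpha}2(|y|^2+|z|^2)$ when $\lambda$ is large. ∎

For two solutions, (3) gives $y\cdot d\Delta K\le0$. Hence $y=z=0$, and then $\Delta K=0$ by (2). This proves uniqueness.

For existence, (T1) gives a triple $(Y^n,Z^n,K^n)$ satisfying (2) with
$$dK^n_t=n\big(\pi(Y^n_t)-Y^n_t\big)dt.$$
The projection inequality $(\pi(y)-a)\cdot(y-\pi(y))\ge0$ implies
$$(Y^n_t-a)\cdot dK^n_t\le0\qquad\text{for all }a\in D. \tag{8}$$
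Constants below do not depend on $n$. We drop the index $n$ within Steps 1 and 2.

**Step 1: bounds.** Put $r=q/2\in(1,2]$, $S=\sup_t|Y_t|$, and $Q_t=\int_0^t|Z|^2ds+2\gamma|K|_t$. Taking $a=-\gamma\,dK/d|K|$ in (8) gives $Y\cdot dK\le-\gamma\,d|K|$. Itô's formula for $|Y|^2$, conditioned on $\mathcal G_t$, then yields
$$|Y_t|^2+E[Q_T-Q_t\mid\mathcal G_t]\le E[R\mid\mathcal G_t],$$
where
$$R=|\xi|^2+\int_0^T(2|Y||f|+|h|^2)\,ds+2\sup_t\Big|\int_t^TY\cdot h\,d\overleftarrow W\Big|.$$
Since $f$ and $h$ are bounded, BDG gives $\|R\|_r\le C(1+\|S\|_r)<\infty$. Doob's inequality gives $\|S\|_r^2\le\|S^2\|_r\le C\|R\|_r$. Together these show that $\|R\|_r\le C$. By (T3),
$$\|\Gamma(Y^n,Z^n,K^n)\|_{q/2}\le C. \tag{9}$$

**Step 2: the distance to $D$.** We claim that for every $m\in(1,\infty)$,
$$\big\|\sup_t\rho(Y^n_t)\big\|_m\le C_m\,n^{-1/4}. \tag{10}$$

Put $M_t=\int_t^Tf\,ds+\int_t^Th\,d\overleftarrow W$. Its integrands are bounded. By BDG and Kolmogorov's criterion, $|M_t-M_s|\le\eta|t-s|^{1/4}$ for a random variable $\eta$ with $\|\eta\|_m\le C_m$.

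Fix $t$. For every $s\in[t,T]$, equation (2) gives
$$Y_t=E[\,Y_s+K_s-K_t+M_t-M_s\mid\mathcal G_t].$$
Average this identity over $s$ against the probability measure
$$\mu(ds)=ne^{-n(s-t)}ds+e^{-n(T-t)}\delta_T(ds)\quad\text{on }[t,T].$$
Since $\mu([s,T])=e^{-n(s-t)}$ and $\pi(Y_T)=Y_T$, Fubini's theorem gives
$$\int(K_s-K_t)\,\mu(ds)=\int_t^Te^{-n(s-t)}dK_s=\int(\pi(Y_s)-Y_s)\,\mu(ds).$$
Therefore
$$Y_t=E\Big[\int\pi(Y_s)\,\mu(ds)\,\Big|\,\mathcal G_t\Big]+E\Big[\int(M_t-M_s)\,\mu(ds)\,\Big|\,\mathcal G_t\Big]. \tag{11}$$
The first term is an average of points of $D$, so it lies in $D$. Since $\int(s-t)\mu(ds)\le1/n$, Jensen's inequality bounds the second term, and
$$\rho(Y_t)\le n^{-1/4}E[\eta\mid\mathcal G_t].$$
Doob's inequality gives (10).

**Step 3: the limit.** Taking $a=\pi(Y^j_t)$ in (8) gives
$$(Y^n-Y^j)\cdot dK^n\le\rho(Y^j)\,d|K^n|,$$
and the same holds with $n$ and $j$ exchanged. Let $(y,z,\Delta K)$ be the difference of the $n$th and $j$th triples. By (9), (10) and Hölder's inequality,
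$$E\int_0^T(y\cdot d\Delta K)^+\le C(n^{-1/4}+j^{-1/4}).$$
Lemma 3 gives the same bound for $E\int_0^T(|y|^2+|z|^2)dt$. Itô's formula for $|y|^2$, with the BDG and Young inequalities, gives
$$E\sup_t|y_t|^2\le C\,E\int_0^T(|y|^2+|z|^2)\,dt+C\,E\int_0^T(y\cdot d\Delta K)^+.$$
Thus $(Y^n,Z^n)$ converges in $\mathcal S^2\times\mathcal H^2$ to some $(Y,Z)$. By (2), there is a continuous $K$ with $E\sup_t|K^n_t-K_t|^2\to0$, and $(Y,Z,K)$ satisfies (2). By (10), $Y$ takes values in $D$.

Pass to a subsequence along which these convergences are almost sure. By (9) and Fatou's lemma, $\Gamma(Y,Z,K)\in L^{q/2}$ and $\liminf_n|K^n|_T<\infty$ a.s. For each such $\omega$, choose a further subsequence with $|K^n|_T$ bounded. Uniform convergence with bounded variations gives
$$\int_s^t(Y-a)\cdot dK=\lim_n\int_s^t(Y^n-a)\cdot dK^n\le0$$
for all $s<t$ and $a\in D$. This is (3). ∎

## 5. Proof of Theorem 2(a)

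### The Jacobian

Let $\sigma_1,\dots,\sigma_d$ be the columns of $\sigma$. All sums run over $1\le j\le d$. Put
$$\sigma_0=b-\tfrac12\sum(\sigma_j\cdot\nabla)\sigma_j,\qquad A_j=\sigma_j\cdot\nabla,\qquad A_j^*\psi=-\operatorname{div}(\sigma_j\psi),$$
so that $\mathcal L=A_0+\frac12\sum A_j^2$. We omit the initial time when it is $0$.

Itô's formula for the determinant gives Liouville's formula
$$dJ=J\Big(\kappa(X)\,ds+\sum\operatorname{div}\sigma_j(X)\,dB^j\Big),\qquad \kappa=\operatorname{div}b+\tfrac12\sum\big[(\operatorname{div}\sigma_j)^2-\operatorname{tr}((\nabla\sigma_j)^2)\big].$$
So $\log J$ is the time integral of a $C^1$ function of $X$, plus $I=\sum\int\operatorname{div}\sigma_j(X)dB^j$. Applying (T4) to the system $(X,I)$ shows that $\nabla J$ exists and is jointly continuous.

For smooth $\psi(x)$, the product rule gives
$$d[J\psi(X)]=J\,(\mathcal M\psi)(X)\,ds-\sum J\,(A_j^*\psi)(X)\,dB^j, \tag{12}$$
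where
$$\mathcal M=\mathcal L+\sum(\operatorname{div}\sigma_j)A_j+\kappa=\sum(A_j^*)^2-\mathcal L^*. \tag{13}$$
To check the second equality, expand $\frac12\sum(A_j^*)^2-A_0^*$ using $A_j^*=-A_j-\operatorname{div}\sigma_j$ and
$$\operatorname{div}\sigma_0=\operatorname{div}b-\tfrac12\sum\big[A_j\operatorname{div}\sigma_j+\operatorname{tr}((\nabla\sigma_j)^2)\big].$$

Replace $w$ by the comparable probability density $c_p(1+|x|^2)^{-p/2}$. The first expression in (13) and the linear growth of $b,\sigma$ give $|\mathcal Mw|+\sum|A_j^*w|\le Cw$. By (12), the process
$$\Lambda_{t,s}(x)=J_{t,s}(x)\,w(X_{t,s}(x))/w(x)$$
satisfies $d\Lambda=\Lambda(\beta\,ds+\theta\cdot dB)$ with bounded $\beta,\theta$. Hence $\sup_s\Lambda$ and $\sup_s\Lambda^{-1}$ have moments of all orders, uniformly in $x$. Changing variables gives the pathwise identity
$$\int g\,w\,dx=\int g(X_{t,s})\,\Lambda_{t,s}\,w\,dx. \tag{14}$$

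We work on $\Omega\times\mathbb R^d$ with the probability $\hat P=P\otimes w\,dx$, and let $\mathcal I$ be generated by $x$. By (14) and Hölder's inequality, any random field $G$ satisfies
$$G\in L^r(\hat P)\quad\Longrightarrow\quad G\circ X_{t,s}\in L^{r'}(\hat P)\ \text{ for }r'<r. \tag{15}$$

### Step 1: definition of $u$ and $\nu$

By (15), $\Phi(X_{t,T})\in L^{q'}(\hat P)$ for $2<q'<q$. Theorem 1 on this product space gives a solution $(Y^t,Z^t,K^t)$ on $[t,T]$. Its first two components are measurable at time $s$ with respect to $\mathcal I\vee\mathcal F^B_{t,s}\vee\mathcal F^W_{s,T}$. By Fubini's theorem, its section at a.e. $x$ is $(Y^{t,x},Z^{t,x},K^{t,x})$.

Write $(Y,Z,K)$ for the solution with $t=0$. Define
$$u_s=Y_s\circ X_s^{-1},\qquad v_s=Z_s\circ X_s^{-1}.$$
Let $\nu$ be the image of the measure $J_s(x)\,dK_s(x)\,dx$ under the homeomorphism $(s,x)\mapsto(s,X_s(x))$. By (14) and Hölder's inequality,
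$$E\Big[\sup_s\|u_s\|^2_{L^2_w}+\int_0^T\|v_s\|^2_{L^2_w}ds+\int w\,d|\nu|\Big]\le\hat E\big[\Gamma(Y,Z,K)\sup_s\Lambda_s\big]<\infty. \tag{16}$$

Clearly $u\in D$ and $u_T=\Phi$. By (3), $\nu$ is carried by $\{u\in\partial D\}$. This set refers to the pointwise representative of $u$ just defined, which is continuous along the flow.

By (14) and dominated convergence, $\|u_s\|_{L^2_w}$ and $\int u_sg\,w\,dx$, for $g\in C_c(\mathbb R^d)$, are continuous in $s$. So $u$ is continuous in $L^2_w$.

### Step 2: $u$ and $v$ do not depend on $B$

Under $\hat P$, the variable $X_t(x)$ has an absolutely continuous law. It is independent of $W$ and of the increments of $B$ after $t$. We may therefore substitute it for the starting point in the equation for $(Y^t,Z^t,K^t)$.

Since $X_s=X_{t,s}\circ X_t$, the result solves the same problem on $[t,T]$ as $(Y,Z,K-K_t)$. It has the required square integrability by (15). Uniqueness gives
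$$(Y_s,Z_s,K_s-K_t)=(Y^t_s,Z^t_s,K^t_s)\circ X_t.$$
Change variables by $x'=X_t(x)$ and use $J_s=(J_{t,s}\circ X_t)J_t$. This gives (6), and (5) with $v$ in place of $\nabla u\,\sigma$.

In particular, $u_t=Y^t_t$ is $\mathcal F^W_{t,T}$-measurable as an element of $L^2_w$.

Next, for a.e. $s$ and every rational $t<s$, the element $v_s=Z^t_s\circ X_{t,s}^{-1}$ of $L^2_w$ is $\mathcal F^B_{t,s}\vee\mathcal F^W_{s,T}$-measurable. By independence,
$$E[v_s\mid\mathcal F^B_{0,t}\vee\mathcal F^W_{s,T}]=E[v_s\mid\mathcal F^W_{s,T}].$$
As $t\uparrow s$, the left side tends to $v_s$ by martingale convergence. So $v_s$ is also $\mathcal F^W_{s,T}$-measurable.

### Step 3: the equation

Put $F=f(\cdot,u,v)$ and $H=h(\cdot,u,v)$, and let $v^j$ be the columns of $v$. Fix $\psi\in C_c^\infty([0,T]\times\mathbb R^d)$.

Apply (T2) to the product of $Y_s$ and $J_s\psi_s(X_s)$, using (2) and (12), and integrate in $x$. The $ds$ and stochastic integrands are bounded by $Cw\Lambda(1+|Y|+|Z|)$. Theorem 1 and the moments of $\Lambda$ therefore allow us to use (T5) with $m=w\,dx$. Changing variables by $X_s$ gives
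$$\begin{aligned}d\langle u,\psi\rangle={}&\Big[\langle u,\partial_s\psi+\mathcal M\psi\rangle-\sum\langle v^j,A_j^*\psi\rangle-\langle F,\psi\rangle\Big]ds\\&-\langle H,\psi\rangle\,d\overleftarrow W+dN-dV,\end{aligned} \tag{17}$$
where
$$N_t=\sum\int_0^t\big(\langle v^j,\psi\rangle-\langle u,A_j^*\psi\rangle\big)dB^j,\qquad V_t=\int_{[0,t]\times\mathbb R^d}\psi\,d\nu.$$
By (16), $N$ is a square-integrable $(\mathcal G_t)$-martingale and $V$ has integrable variation.

By Step 2, every term of (17) other than $dN-dV$ depends on $W$ alone. Hence so does $N-V$, and
$$N_t-V_t=E[N_t-V_t\mid W]=-E[V_t\mid W].$$
The variation of the right side along rational partitions is at most $E[\,|V|_T\mid W]<\infty$. So the continuous martingale $N$ has finite variation. Therefore $N=0$.

Let $\psi$ range over a countable dense family. The vanishing of the integrands of $N$ says that $v^j=A_ju$ in the sense of distributions, for a.e. $(s,\omega)$. That is, $v=\nabla u\,\sigma$.

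It follows that $\langle v^j,A_j^*\psi\rangle=\langle u,(A_j^*)^2\psi\rangle$. By (13), equation (17) is now exactly (4).

Finally, (4) expresses $\int_{[t,T]\times\mathbb R^d}\psi\,d\nu$ through $\mathcal F^W_{t,T}$-measurable variables. So $\nu$ has the required measurability. ∎

## 6. Proof of Theorem 2(b)

Let $\bar F,\bar H$ be the coefficients in (4) for $\bar u$. Put $\bar Z_s=(\nabla\bar u_s\sigma)(X_s)$. By (14),
$$\hat E\int_0^T\Lambda_s\big(|\bar u_s(X_s)|^2+|\bar Z_s|^2\big)ds<\infty. \tag{18}$$
We can thus define a continuous process $U$ by $U_0=0$ and
$$dU=\bar F(X)\,ds+\bar H(X)\,d\overleftarrow W-\bar Z\,dB+d\bar K.$$
We show that $\bar u(X)+U$ is constant in time, and then apply Lemma 3.

**Step 1: mollification.** Fix $\zeta\in C_c^\infty((0,T)\times\mathbb R^d)$ and put $\psi_s=(\zeta_s/J_s)\circ X_s^{-1}$, so that
$$\langle g,\psi_s\rangle=\langle g(X_s),\zeta_s\rangle.$$
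The function $\psi$ depends only on $B$ and has compact support. Both $\psi$ and $\nabla\psi$ are continuous. Define
$$\mathcal E(g,\psi)=\langle g,A_0^*\psi\rangle+\tfrac12\sum\langle A_jg,A_j^*\psi\rangle.$$
This equals $\langle\mathcal Lg,\psi\rangle$ when $g$ is smooth, and $\langle g,\mathcal L^*\psi\rangle$ when $\psi$ is smooth.

Let the superscript $\varepsilon$ denote convolution in $(s,x)$ with an even mollifier of small radius $\varepsilon$. Time integrals in this step are over $[0,T]$. The test function $\psi^\varepsilon$ is independent of $W$, so by Fubini's theorem it may be used in (4):
$$\int\langle\bar u,\partial_s\psi^\varepsilon\rangle ds=\int\big[\mathcal E(\bar u,\psi^\varepsilon)+\langle\bar F,\psi^\varepsilon\rangle\big]ds+\int\langle\bar H,\psi^\varepsilon\rangle\,d\overleftarrow W+\int\psi^\varepsilon d\bar\nu.$$

The function $\bar u^\varepsilon$ is smooth and independent of $B$. Apply the ordinary Itô formula to $\zeta_s(x)\,\bar u^\varepsilon_s(X_s(x))$ and integrate in $x$. Since $\int\langle\partial_s\bar u^\varepsilon,\psi\rangle ds=-\int\langle\bar u,\partial_s\psi^\varepsilon\rangle ds$, we get
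$$\int\langle\bar u^\varepsilon(X),\partial_s\zeta\rangle ds=\int\big[\langle\bar u,\partial_s\psi^\varepsilon\rangle-\mathcal E(\bar u^\varepsilon,\psi)\big]ds-\sum\int\langle A_j\bar u^\varepsilon,\psi\rangle\,dB^j.$$

Substitute the first identity into the second and let $\varepsilon\to0$. Almost surely:

* $\psi^\varepsilon\to\psi$ and $\nabla\psi^\varepsilon\to\nabla\psi$ uniformly, with supports in a common compact set;
* $\bar u^\varepsilon\to\bar u$ and $A_j\bar u^\varepsilon\to A_j\bar u$ in $L^2_{\rm loc}$ for $1\le j\le d$, by (T6).

The two $\mathcal E$ terms therefore have the same limit, and they cancel. The stochastic integrals converge in probability, because their integrands converge a.s. in $L^2(ds)$. Using (6) for $\bar\nu$, and (T5), we obtain
$$\int_{\mathbb R^d}\int\bar u_s(X_s)\,\partial_s\zeta\,ds\,dx=\int_{\mathbb R^d}\int\zeta\,dU\,dx.$$

Take $\zeta=\chi(s)\varphi(x)$ with $\chi$ and $\varphi$ in countable dense families. It follows that, $\hat P$-a.s., $\bar u(X)+U$ has zero distributional time derivative. So $\bar u_s(X_s)$ agrees for a.e. $s$ with a continuous process $\bar Y$ satisfying $d\bar Y=-dU$.

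**Step 2: every time $s$.** Given $s\in[0,T]$, choose deterministic times $s_n\to s$ at which $\bar Y_{s_n}=\bar u_{s_n}(X_{s_n})$ holds $\hat P$-a.s. Since $\bar K$ is continuous, $\bar\nu$ charges no time slice. Then (4) and $\sup_t\|\bar u_t\|_{L^2_w}<\infty$ show that $\bar u_{s_n}\to\bar u_s$ weakly in $L^2_w$, almost surely.

By a change of variables, $\bar u_{s_n}(X_{s_n})\to\bar u_s(X_s)$ weakly in $L^2_{\rm loc}$. The same sequence converges a.e. to $\bar Y_s$. Hence $\bar Y_s=\bar u_s(X_s)$, $\hat P$-a.s.

Thus $\bar Y$ is the claimed modification. In particular it is adapted and $\bar Y_T=\Phi(X_T)$. So $(\bar Y,\bar Z,\bar K)$ satisfies (2).

**Step 3: conclusion.** If $(\bar Y,\bar K)$ satisfies (3), then $(Y-\bar Y)\cdot d(K-\bar K)\le0$. By (16) and (18), Lemma 3 applies with the weight $\Lambda$. It gives $\bar Y=Y$ and $\bar Z=Z$, and then $d\bar K=dK$ by (2). Therefore $\bar u=u$, and $\bar\nu=\nu$ by (6). ∎

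## References

[BCFE] V. Bally, M. E. Caballero, B. Fernandez, N. El Karoui, *Reflected BSDE's, PDE's and variational inequalities*, INRIA research report.

[BM] V. Bally, A. Matoussi, *Weak solutions for SPDEs and backward doubly stochastic differential equations*, J. Theoret. Probab. 14 (2001).

[DL] R. J. DiPerna, P.-L. Lions, *Ordinary differential equations, transport theory and Sobolev spaces*, Invent. Math. 98 (1989).

[DM] C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.

[EKPPQ] N. El Karoui, C. Kapoudjian, É. Pardoux, S. Peng, M.-C. Quenez, *Reflected solutions of backward SDE's, and related obstacle problems for PDE's*, Ann. Probab. 25 (1997).

[GP] A. Gégout-Petit, É. Pardoux, *Équations différentielles stochastiques rétrogrades réfléchies dans un convexe*, Stochastics Stochastics Rep. 57 (1996).

[Ku] H. Kunita, *Stochastic Flows and Stochastic Differential Equations*, Cambridge University Press, 1990.

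[MS] A. Matoussi, L. Stoica, *The obstacle problem for quasilinear stochastic PDE's*, Ann. Probab. 38 (2010).

[MSZ] A. Matoussi, W. Sabbagh, T. Zhang, *Backward doubly SDEs and semilinear stochastic PDEs in a convex domain*, Stochastic Process. Appl. 127 (2017); arXiv:1405.5822. Comments on wording refer to the arXiv text.

[PP] É. Pardoux, S. Peng, *Backward doubly stochastic differential equations and systems of quasilinear SPDEs*, Probab. Theory Related Fields 98 (1994).

[Pr] P. Protter, *Stochastic Integration and Differential Equations*, 2nd ed., Springer, 2004.

[Sl] L. Słomiński, *Weak and strong approximations of reflected diffusions via penalization methods*, arXiv:1206.7063.

[SZ] W. Sabbagh, T. Zhang, *Systems of reflected quasilinear stochastic PDEs in a convex domain*, arXiv:1603.08610.

[YZ] X. Yang, J. Zhang, *Systems of reflected stochastic PDEs in a convex domain: analytical approach*, arXiv:1804.08478.
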